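\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Ab}{\bar{A}}
\begin{document}

\title{Direct CP Violation in $B^\mp\to\pi^\mp\omega,\ \pi^\mp\rho^0$:
A Lower Bound for Arbitrary Final-State Interactions,
With a Minimum Branching Ratio for $\pi^\mp\phi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a lower bound on direct CP violation in
$B^\mp\to\pi^\mp\omega,\ \pi^\mp\rho^0$ which holds for all strong phases and
any number of rescattering channels. The two rate asymmetries and the CP-odd
relative phase of the $G=\pm1$ amplitudes combine into one measurable angle
$\Omega$. In the Standard Model with U-spin symmetry, seven CP-averaged
branching ratios give $24^\circ<\Omega<49^\circ$. We also give the bound for
broken U-spin. Since the rate asymmetries are measured to be small, the CP-odd
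phase must exceed $21^\circ$ in the symmetry limit; the phases published by
LHCb correspond to $(27\pm9)^\circ$. Two further consequences are a rate
asymmetry of at least 6\% in the $\rho$--$\omega$ line shape, and a minimum
branching ratio for $B^\mp\to\pi^\mp\phi$.
\end{abstract}

Direct CP violation is now well established in charged $B$ decays. The LHCb
experiment has resolved several sources of it in $B^\mp\to\pi^\mp\pi^+\pi^-$
\cite{lhcb1,lhcb2}, and has this year observed it in $B^\mp\to K^\mp\rho^0$
\cite{lhcb3}. The decays to $\pi^\mp\omega$ and $\pi^\mp\rho^0$ appear to be
exceptions. Their rate asymmetries are $-0.04\pm0.05$ \cite{pdg} and
$0.007\pm0.019$ \cite{lhcb1}, and LHCb reports no evident CP violation
associated with $\rho$--$\omega$ mixing \cite{lhcb1}. Barshay, Kreyerhoff and
Sehgal \cite{bks} proposed that these two final states, of opposite G-parity,
are fed by the corresponding eigenstates of $(\bar D^*D,D^*\bar D)$. For chosen
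values of two mixing angles they obtained asymmetries of $+0.40$ and $-0.32$;
these go to zero with the angles. The strong phases have also been calculated
from hadronic loops \cite{ccs} and in QCD factorization \cite{qcdf}, or fitted
with flavor symmetry \cite{su3}. The use of $\rho$--$\omega$ interference to
expose CP violation was developed with factorized amplitudes in
Refs.~\cite{rhoomega}, and has recently been studied in perturbative QCD
\cite{glz}. All these predictions depend on a calculation or a fit of the
strong phases. To our knowledge, no bound has been given which keeps CP
violation in these decays away from zero for every value of those phases.

In this paper we obtain such a bound, with no hadronic model and with no
asymmetry of these decays as input. Several ingredients are known. The U-spin
relations among the amplitudes are those of Refs.~\cite{gronau,ss}; Soni and
Suprun \cite{ss} used them to fit the weak phase $\gamma$. Bounds which combine
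CP-averaged rates with $\gamma$ occur in Refs.~\cite{bounds}. It is known that
relative phases in a Dalitz plot can reveal CP violation when the rates are
equal \cite{bediaga}, and that observables proportional to the sine and the
cosine of a strong phase complement each other \cite{wqy}. Our new results are
the two-sided bound in Eq.~(\ref{main}) and its consequences,
Eqs.~(\ref{phase}), (\ref{peak}) and (\ref{floor}).

We treat $\rho$ and $\omega$ as final-state particles, as in Ref.~\cite{bks}.
By unitarity of the CKM matrix, the amplitudes for a $b\to d$ decay $B^-\to f$
and for its CP conjugate are
\begin{equation}
\Ab_f=t_f\,e^{-i\gamma}+p_f,\qquad A_f=t_f\,e^{i\gamma}+p_f .
\label{amp}
\end{equation}
Here $t_f$ contains the factor $|V_{ub}V_{ud}|$, and $p_f$ the factor
$-|V_{cb}V_{cd}|$. We allow both to be arbitrary complex numbers. They therefore
include electroweak penguins, annihilation, and rescattering from $\bar D^*D$
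and every other channel. The CP-averaged branching ratio, in units of $10^{-6}$,
and the rate asymmetry are
\begin{equation}
\Br_f=\tfrac12\left(|\Ab_f|^2+|A_f|^2\right),\qquad
a_f=\frac{|\Ab_f|^2-|A_f|^2}{2\Br_f}\equiv\sin\alpha_f,\qquad
|\alpha_f|\le\frac\pi2 .
\end{equation}
The labels $\omega$ and $\rho$ will denote the states $\pi^-\omega$ $(G=+1)$ and
$\pi^-\rho^0$ $(G=-1)$. From their four amplitudes we form
\begin{equation}
W=\tfrac12\left(\Ab_\omega A_\rho-A_\omega\Ab_\rho\right),\qquad
I=\tfrac12\left(\Ab_\omega\Ab_\rho^*+A_\omega A_\rho^*\right).
\label{WI}
\end{equation}
If CP is conserved, $\Ab_f$ and $A_f$ differ by a common phase and $W=0$. A
nonzero $W$ is thus direct CP violation, in the same way as
$\eta_{+-}\neq\eta_{00}$ is for kaons. Lagrange's identity gives
$|W|^2+|I|^2=\Br_\omega\Br_\rho$, so we can define angles $\Omega\in[0,\pi]$ and
$\varphi_0$ by
\begin{equation}
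|W|=\sqrt{\Br_\omega\Br_\rho}\,\sin\frac\Omega2,\qquad
I=\sqrt{\Br_\omega\Br_\rho}\,\cos\frac\Omega2\;e^{i\varphi_0}.
\label{Omega}
\end{equation}

The angle $\Omega$ is measurable, because $\rho$--$\omega$ interference in
$\pi^+\pi^-$ determines
$\Delta\varphi=\arg(\Ab_\omega/\Ab_\rho)-\arg(A_\omega/A_\rho)$. The phase of
the $\rho$--$\omega$ mixing amplitude cancels in this difference. From
Eq.~(\ref{WI}),
\[
4|W|^2=\left(|\Ab_\omega A_\rho|-|A_\omega\Ab_\rho|\right)^2
+4\,|\Ab_\omega A_\omega\Ab_\rho A_\rho|\,\sin^2\frac{\Delta\varphi}{2}.
\]
Inserting $|\Ab_f|=\sqrt{2\Br_f}\,\sin(\frac\pi4+\frac{\alpha_f}2)$ and
$|A_f|=\sqrt{2\Br_f}\,\cos(\frac\pi4+\frac{\alpha_f}2)$, we find
\begin{equation}
\sin^2\frac\Omega2=\sin^2\frac{\alpha_\omega-\alpha_\rho}{2}
+\cos\alpha_\omega\cos\alpha_\rho\,\sin^2\frac{\Delta\varphi}{2}.
\label{hav}
\end{equation}
A lower bound on $\Omega$ therefore requires either unequal rate asymmetries or
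a CP-odd phase.

To obtain the bound, we pass from the G-parity eigenstates to the states
$\pi^-V_u$ and $\pi^-V_d$, where $V_u=u\bar u$ and $V_d=d\bar d$. Their
amplitudes are defined by $A_{u,d}=(A_\omega\pm A_\rho)/\sqrt2$, and likewise
for $\Ab$. Then
\begin{equation}
\Br_u+\Br_d=\Br_\omega+\Br_\rho\equiv S,\qquad
\Br_d=\tfrac12S-\mathrm{Re}\,I .
\label{ud}
\end{equation}
For each mode put $x=t+p\cos\gamma$ and $y=ip\sin\gamma$, so that
$\Ab=e^{-i\gamma}(x+y)$ and $A=e^{i\gamma}(x-y)$. Substitution gives
\begin{equation}
\Br_f=|x_f|^2+|y_f|^2,\qquad
W=x_uy_d-x_dy_u=i\sin\gamma\,(t_up_d-t_dp_u).
\label{xy}
\end{equation}
We shall show that $|x_uy_d|$ is several times larger than $|x_dy_u|$, so that
no choice of phases can make the two terms cancel.

The required magnitudes come from the decays in which all $d$ and $s$ quarks are
interchanged. Let $\epsilon=V_{us}/V_{ud}$. Then $V_{cs}/V_{cd}=-1/\epsilon$, up
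to a relative correction of order $10^{-3}$ which we neglect. For each mode
define
\begin{equation}
\Ab'_f=\epsilon\,t_f\,e^{-i\gamma}-p_f/\epsilon,\qquad
A'_f=\epsilon\,t_f\,e^{i\gamma}-p_f/\epsilon,
\label{prime}
\end{equation}
and let $\Br'_f$ be the average of their absolute squares. In the U-spin limit,
with $\phi=s\bar s$, these are the amplitudes of the partner decays
\cite{gronau,ss}. The partners of $\pi^-V_u$, $\pi^-V_d$ and $\pi^-\phi$ are
$K^-V_u$, $K^-\phi$ and $K^-V_d$, respectively. Hence $\Br'_d=\Br(K^-\phi)$.
The kaon analogue of Eq.~(\ref{ud}) gives
$\Br'_u\le S_K\equiv\Br(K^-\omega)+\Br(K^-\rho^0)$.

One more relation holds in this limit \cite{ss}. The $B^-$ is a U-spin singlet,
and the weak Hamiltonian and $(\pi^-,K^-)$ are doublets. The state
$(V_d-\phi)/\sqrt2$ belongs to a triplet with $K^{*0}$ and $\bar K^{*0}$. The
two Clebsch--Gordan coefficients for $1\otimes\frac12\to\frac12$ have moduli in
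the ratio $1:\sqrt2$. Therefore, up to a sign convention,
$\Ab_d=\Ab(\pi^-\phi)+\Ab(K^-K^{*0})$, and likewise for $B^+$. The triangle
inequality then bounds $\sqrt{\Br_d}$ by the sum of the square roots of these
two branching ratios.

U-spin is not exact, so we allow each relation to fail by a factor $\xi\ge1$ in
amplitude:
\begin{align}
\xi^{-2}\,\Br(K^-\phi)\le\Br'_d&\le\xi^2\,\Br(K^-\phi),\qquad
\Br'_u\le\xi^2S_K, \label{hyp1}\\
\Br_d&\le D\equiv\xi^2\left(\sqrt{\Br(K^-K^{*0})}+\sqrt{\Br(\pi^-\phi)}\right)^2 .
\label{hyp2}
\end{align}
The factor $\xi$ also absorbs phase-space differences and non-ideal
$\omega$--$\phi$ mixing. These inequalities are the only assumptions about the
strong interactions which enter the bound. In particular, the strong phases of
partner decays need not be equal.

Two identities follow from Eqs.~(\ref{amp}) and (\ref{prime}):
\begin{align}
\Br_f+\Br'_f&=(1+\epsilon^2)\left(|t_f|^2+|p_f|^2/\epsilon^2\right),
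\label{id1}\\
(1+\epsilon^2)\,p_f&=\epsilon^2\Ab_f-\epsilon\Ab'_f=\epsilon^2A_f-\epsilon A'_f .
\label{id2}
\end{align}
In the first, the interference terms $\pm2\cos\gamma\,\mathrm{Re}(t_fp_f^*)$
have cancelled. With $c=\sin^2\gamma/(1+\epsilon^2)<1$, it reads, for $f=d$,
\[
|y_d|^2=\epsilon^2\left[c\,(\Br_d+\Br'_d)-|t_d|^2\sin^2\gamma\right].
\]
Moreover, $0\le|t_d|^2\sin^2\gamma=\frac14|\Ab_d-A_d|^2\le\Br_d$. Together with
Eqs.~(\ref{hyp1}) and (\ref{hyp2}), this gives $\ell\le|y_d|\le h$, where
\begin{equation}
\ell^2=\epsilon^2\left[c\,\xi^{-2}\Br(K^-\phi)-(1-c)D\right],\qquad
h^2=\epsilon^2c\left[\xi^2\Br(K^-\phi)+D\right].
\label{lh}
\end{equation}
The triangle inequality applied to Eq.~(\ref{id2}) gives
$(1+\epsilon^2)|p_u|\le\epsilon^2\sqrt{\Br_u}+\epsilon\sqrt{\Br'_u}$, and so
\begin{equation}
|y_u|\le n\equiv\frac{\sin\gamma}{1+\epsilon^2}
\left(\epsilon\,\xi\sqrt{S_K}+\epsilon^2\sqrt S\right).
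\label{n}
\end{equation}
Equations (\ref{ud}) and (\ref{xy}) now give $S-D-n^2\le|x_u|^2\le S$ and
$|x_d|^2\le D-\ell^2$. The quantities $\ell^2$, $D-\ell^2$ and $S-D-n^2$ are
positive in every case used below. Since $|W|$ lies between
$|x_uy_d|-|x_dy_u|$ and $|x_uy_d|+|x_dy_u|$, we arrive at our main result,
\begin{equation}
\boxed{\;
\ell\sqrt{S-D-n^2}-n\sqrt{D-\ell^2}\;\le\;
\sqrt{\Br_\omega\Br_\rho}\,\sin\frac\Omega2\;\le\;
h\sqrt S+n\sqrt{D-\ell^2}\;}
\label{main}
\end{equation}
The derivation holds for any upper bound $D$ on $\Br_d$.

We use $\epsilon=0.231$, $\gamma=(66\pm3)^\circ$, and the branching ratios
\cite{pdg,hflav}
\begin{gather*}
\Br_\omega=6.9\pm0.5,\qquad \Br_\rho=8.3\pm1.2,\qquad
\Br(K^-\phi)=8.8^{+0.7}_{-0.6},\qquad \Br(K^-\omega)=6.5\pm0.4,\\
\Br(K^-\rho^0)=4.5\pm0.4,\qquad \Br(K^-K^{*0})=0.567^{+0.067}_{-0.064},\qquad
\Br(\pi^-\phi)=0.031^{+0.015}_{-0.014}.
\end{gather*}
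The $K^-\rho^0$ value is the new LHCb fit fraction of 7.8\% \cite{lhcb3} times
the three-body branching ratio \cite{hflav}. The older value of 3.7 \cite{pdg}
would strengthen the bound slightly. For $\xi=1$ and central values,
$|x_uy_d|\ge2.22$ and $|x_dy_u|\le0.60$, while
$\sqrt{\Br_\omega\Br_\rho}=7.57$. Equation (\ref{main}) becomes
\begin{equation}
0.214<\sin\frac\Omega2<0.409,\qquad\text{so that}\qquad
24^\circ<\Omega<49^\circ .
\label{number}
\end{equation}
Linear propagation of the input errors gives an uncertainty of about $2^\circ$
in the lower limit. Table~1 gives the limits for $\xi>1$, with every relation
broken in its least favorable direction. Decay constants and form factors
suggest instead that the modes with strange mesons are all enhanced. If the
five input amplitudes containing $K$, $K^*$ or $\phi$ are divided by a common
factor 1.4, the lower limit is still $19^\circ$.

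We now bring in the measured rate asymmetries. Take $|a_\omega|\le0.15$ and
$|a_\rho|\le0.05$, which covers two standard deviations in each. Then
$|\alpha_\omega-\alpha_\rho|\le11.5^\circ$, and the first term on the right of
Eq.~(\ref{hav}) is at most $0.0101$. The left side is at least $0.0457$ for
$\xi=1$. Therefore
\begin{equation}
|\Delta\varphi|>21^\circ .
\label{phase}
\end{equation}
No measured $\rho$--$\omega$ phase has entered this prediction. In its isobar
fit, LHCb finds the phase of $\omega$ relative to $\rho^0$ to be
$(+8\pm6\pm1)^\circ$ for $B^-$ and $(-19\pm6\pm1)^\circ$ for $B^+$
\cite{lhcb1}. This gives $\Delta\varphi=(27\pm9)^\circ$, in agreement with
Eqs.~(\ref{number}) and (\ref{phase}). The two other treatments of the S-wave
give $(23\pm11)^\circ$ and $(23\pm31)^\circ$. We have combined the published
errors without correlations, and do not claim an observation. The bound shows,
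however, that a difference of this size is to be expected.

Equation (\ref{main}) also decides whether the mixing angles of Ref.~\cite{bks}
can be retuned. The original asymmetries correspond to $\Omega\simeq42^\circ$,
which is inside the allowed range and comes almost entirely from the first term
of Eq.~(\ref{hav}). For any small mixing angles, that model has $t_f$ real and
$p_f=iq_f$, with $q_f$ real and $|q_f|\le|t_f|$. It follows that
\[
|a_f|=\frac{2|t_fq_f|\sin\gamma}{t_f^2+q_f^2}\ge\left|\frac{q_f}{t_f}\right|\sin\gamma,
\qquad e^{2i\gamma}\Ab_fA_f^*=t_f^2+q_f^2\,e^{2i\gamma}.
\]
The phase of the last expression is at most $\arcsin(a_f^2/\sin^2\gamma)$ in
magnitude, and $\Delta\varphi$ is the difference of two such phases. With the
above limits on $a_f$, the model gives $|\Delta\varphi|<2^\circ$ and
$\Omega<12^\circ$. This violates the bound for $\xi\le1.2$. In that range no
choice of small mixing angles fits the rates and asymmetries, and $p_f/t_f$ must
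have a real part in at least one G-parity sector.

A second form of the bound withstands larger symmetry breaking. It replaces
Eq.~(\ref{hyp2}) by the CP-averaged interference phase $\varphi_0$. The isobar
fit gives $\varphi_0\simeq(-6\pm4)^\circ$ for a real mixing amplitude. We assume
$|\varphi_0|\le20^\circ$, which leaves room for a small phase in that amplitude.
Suppose that $\Omega<\Omega_1$ for some trial angle $\Omega_1$. By
Eqs.~(\ref{Omega}) and (\ref{ud}),
\begin{equation}
\Br_d\le D_1\equiv\tfrac12S-\sqrt{\Br_\omega\Br_\rho}\,
\cos\frac{\Omega_1}{2}\,\cos20^\circ .
\label{D1}
\end{equation}
If Eq.~(\ref{main}) with $D=D_1$ returns a lower limit above $\Omega_1$, the
supposition is false, and so $\Omega\ge\Omega_1$. The right half of Table~1
carries out this check. It gives $\Omega\ge26^\circ$ for $\xi=1$. It still gives
$\Omega\ge11^\circ$ for $\xi=1.5$, where each rate relation in Eq.~(\ref{hyp1})
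may fail by a factor 2.25.

The bound on $\Omega$ also guarantees an asymmetry in rates as a function of the
$\pi^+\pi^-$ mass $\sqrt s$. We write the $\rho$--$\omega$ component of the
$B^-$ amplitude in the usual form \cite{lhcb2,rhoomega}, with a constant
$\omega$ width:
\begin{equation}
\bar M=F(s)\left[\Ab_\rho+
\frac{\Pi\,\Ab_\omega}{m_\omega^2-s-im_\omega\Gamma_\omega}\right]
=F(s)\,\Ab_\rho\,\frac{\sigma-z_-}{\sigma+i}.
\end{equation}
Here $F$ and the mixing amplitude $\Pi$ are the same for both charges, and
\[
\sigma=\frac{s-m_\omega^2}{m_\omega\Gamma_\omega},\qquad
\kappa=\frac{\Pi}{m_\omega\Gamma_\omega},\qquad
z_-=-i+\kappa\frac{\Ab_\omega}{\Ab_\rho},\qquad
z_+=-i+\kappa\frac{A_\omega}{A_\rho}.
\]
The $B^+$ amplitude $M$ has $A_\rho$ and $z_+$ in place of $\Ab_\rho$ and $z_-$.
Let $a(\sigma)=(|\bar M|^2-|M|^2)/(|\bar M|^2+|M|^2)$, and let $a_{\max}$ be the
supremum of $|a(\sigma)|$ for real $\sigma$. Put
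$k=|\kappa|\sqrt{\Br_\omega/\Br_\rho}$. For $k\le0.55$ we claim that
\begin{equation}
a_{\max}\ge\frac{k}{1+k}\,\sin\frac\Omega2 .
\label{peak}
\end{equation}

Since $a(\sigma)\to a_\rho$ at large $|\sigma|$, the claim is immediate if
$|a_\rho|\ge0.36$. Otherwise $|z_\pm+i|^2\le2k^2/(1-|a_\rho|)<1$, so that both
$\eta_\pm=\mathrm{Im}\,z_\pm$ are negative. The ratio
$|\sigma-z_-|^2/|\sigma-z_+|^2$ takes the value $r$, at real or infinite
$\sigma$, exactly when the resulting quadratic equation for $\sigma$ has a
non-negative discriminant. This condition is
\[
\eta_+^2\,r^2-\left\{[\mathrm{Re}(z_+-z_-)]^2+\eta_+^2+\eta_-^2\right\}r
+\eta_-^2\le0 .
\]
The extreme values $r_1\le r_2$ are the roots of the left side. From their sum
and product,
\[
\sqrt{r_2}-\sqrt{r_1}=\frac{|z_+-z_-|}{|\eta_+|},\qquad
\sqrt{r_2}+\sqrt{r_1}=\frac{|z_+-z_-^*|}{|\eta_+|}.
\]
Now $|\bar M/M|^2$ is a constant times $r$, and it lies between $1/Q$ and $Q$,
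where $Q=(1+a_{\max})/(1-a_{\max})$. Hence $\sqrt{r_2/r_1}\le Q$, which gives
\[
a_{\max}\ge\frac{|z_+-z_-|}{|z_+-z_-^*|}\ge
\frac{2|\kappa||W|}
{2|\Ab_\rho A_\rho|+|\kappa|\left(|A_\omega\Ab_\rho|+|\Ab_\omega A_\rho|\right)}.
\]
By the Cauchy--Schwarz inequality, the last denominator is at most
$2\Br_\rho(1+k)$. This proves Eq.~(\ref{peak}).

The value $|\Pi|=3.35\times10^{-3}\ \mathrm{GeV}^2$ used in Ref.~\cite{lhcb2}
gives $k=0.45$. Equation (\ref{number}) then implies $a_{\max}>6\%$, even if
both integrated asymmetries vanish. The central LHCb phases correspond to
$|a(0)|\simeq16\%$. These numbers refer to the $\rho$--$\omega$ component as
isolated in an amplitude analysis; the raw asymmetry also contains the other
partial waves.

The same quantity $W$ connects the newly observed asymmetry in $K^\mp\rho^0$ to
the rare decay $B^\mp\to\pi^\mp\phi$. Define $W_K$ by Eq.~(\ref{WI}), with
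$K^-\omega$ and $K^-\rho^0$ as the final states, and denote $\pi^-\phi$ by the
label $s$. In the U-spin limit, the amplitudes for $K^-V_u$ and $K^-V_d$ are
given by Eq.~(\ref{prime}) with $f=u$ and $f=s$. The factors of $\epsilon$
cancel in Eq.~(\ref{xy}), as they do in Gronau's relation between rate
differences \cite{gronau}. Thus
\[
|W_K|^2=|x_uy_s-x_sy_u|^2\le\Br_u\Br_s\le S\,\Br(\pi^-\phi).
\]
Keeping only the first term of Eq.~(\ref{hav}) for the kaon modes, we obtain
\begin{equation}
\Br(\pi^-\phi)\ge
\frac{\Br(K^-\omega)\,\Br(K^-\rho^0)}{\Br(\pi^-\omega)+\Br(\pi^-\rho^0)}\;
\sin^2\frac{\alpha_{K\rho}-\alpha_{K\omega}}{2}.
\label{floor}
\end{equation}
With $a_{K\rho}=0.280\pm0.036$ \cite{lhcb3} and $a_{K\omega}=-0.02\pm0.04$
\cite{pdg}, the minimum branching ratio is $(4.4\pm1.7)\times10^{-8}$. The
measured value, $(3.1^{+1.5}_{-1.4})\times10^{-8}$, is compatible with it.
Unlike Eq.~(\ref{main}), this inequality applies exact U-spin and ideal mixing
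to an OZI-suppressed amplitude. It is therefore more exposed to symmetry
breaking.

We have shown that, given Eqs.~(\ref{hyp1}) and (\ref{hyp2}) with moderate
$\xi$, no final-state interaction can remove direct CP violation from the pair
$\pi^\mp\omega,\ \pi^\mp\rho^0$. The strong phases determine how it is divided
between the rate asymmetries and the relative phase, and the present data place
it in the phase. We make no claim about the $\pi^0\rho^\mp$ and neutral-$B$
modes also considered in Ref.~\cite{bks}. The existing phase measurement uses
only $3\ \mathrm{fb}^{-1}$. A measurement of $\Delta\varphi$ to $4^\circ$, with
the correlation between the two charges included, would separate the minimum in
Eq.~(\ref{phase}) from zero by five standard deviations. A null result would
require U-spin breaking of about 40\% or more in amplitude, or physics beyond
the Standard Model.

\begin{table}[ht]
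\centering
\begin{tabular}{c|c|cccc|cccc}
 & & \multicolumn{4}{c|}{branching ratios only}
   & \multicolumn{4}{c}{with $|\varphi_0|\le20^\circ$}\\
\hline
$\xi$ & $n$ & $D$ & $\ell$ & $h$ & range of $\Omega$
      & $\Omega_1$ & $D_1$ & $\ell$ & limit returned\\
\hline\hline
1.0 & 0.845 & 0.863 & 0.602 & 0.639 & $24.8^\circ$--$48.2^\circ$
    & $26^\circ$ & 0.671 & 0.604 & $27.2^\circ$\\
1.2 & 0.978 & 1.243 & 0.495 & 0.767 & $12.2^\circ$--$63.2^\circ$
    & $19^\circ$ & 0.586 & 0.502 & $19.6^\circ$\\
1.3 & 1.044 & 1.459 & 0.452 & 0.831 & $6.6^\circ$--$71.3^\circ$
    & $16^\circ$ & 0.558 & 0.463 & $16.6^\circ$\\
1.5 & 1.177 & 1.942 & 0.379 & 0.959 & $0^\circ$--$89.3^\circ$
    & $11^\circ$ & 0.521 & 0.399 & $11.3^\circ$
\end{tabular}
\caption{Limits on $\Omega$ from Eqs.~(\ref{lh})--(\ref{main}), at central
values of the inputs, for U-spin breaking by a factor up to $\xi$ in amplitude.
The left half takes $D$ from Eq.~(\ref{hyp2}). The right half takes $D_1$ from
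Eq.~(\ref{D1}); in each row the limit returned exceeds the trial angle, so that
$\Omega\ge\Omega_1$. Amplitudes are in units of $10^{-3}$, and $D$, $D_1$ in
units of $10^{-6}$.}
\end{table}

\end{document}
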